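\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}

\title{Tight Exponents for Exact Flow and Cut Sparsifiers\\ in Quasi-Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact flow sparsifier of a network with $k$ terminals is a network that routes the same multicommodity demands between the terminals. An exact cut sparsifier only has to reproduce the minimum cuts between bipartitions of the terminals. For \emph{quasi-bipartite} networks, whose non-terminals form an independent set, Das, Kumar and Vaz [MFCS 2024] constructed flow sparsifiers of size $3^{k^3}$ and cut sparsifiers of size $2^{k^2}$. The known lower bound for both problems is $2^{\Omega(k)}$.

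We determine the optimal exponent for both problems, including its leading constant. The worst-case number of vertices of an exact flow sparsifier is $2^{(1+o(1))k\log k}$, and the worst-case number of edges is $k!/(\ln 2)^k$ up to a polynomial factor. For cut sparsifiers, $2^{k-1}+k$ vertices suffice and $(1-o(1))2^{k-1}/k$ are necessary. The constructions only delete and rescale stars of the input, while the lower bounds allow the sparsifier to be any network. In particular, the vertex lower bound for exact cut sparsifiers of general graphs rises from $2^{(k-1)/2}$ to $\Omega(2^k/k)$. If the sparsifier must be obtained by contractions, the optimal size is $2^{\Theta(k^2)}$ for both cuts and flows.
\end{abstract}

\section{Introduction}

Vertex sparsification asks how much of a capacitated graph is needed to describe the connectivity among $k$ of its vertices, called terminals. Hagerup et al.~\cite{HKNR} introduced exact cut sparsifiers, or mimicking networks, which keep the minimum cut value of each bipartition of the terminals. Moitra~\cite{Moitra} and Leighton and Moitra~\cite{LM} initiated the study of approximate sparsifiers, and of flow sparsifiers, which have to account for all multicommodity demands. Throughout, the size of a sparsifier is its number of vertices.

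In general graphs the two exact notions behave very differently. Cut sparsifiers of size $2^{2^k}$ always exist~\cite{HKNR}. Rank arguments of Krauthgamer and Rika~\cite{KRika} and of Khan and Raghavendra~\cite{KhanR} show that exponential size is necessary, and the latter gives $2^{(k-1)/2}$ vertices. Karpov et al.~\cite{KPZ} proved that even planar graphs can require $2^{k-2}$ edges. These arguments count edges, so they lose a square root when converted to vertices. For flows, Krauthgamer and Mosenzon~\cite{KM} showed that no function of $k$ bounds the size, already for six terminals. Recent lower bounds for approximate flow sparsifiers appear in~\cite{CTY}.

Quasi-bipartite graphs are a natural class in which to look for sharp bounds. They contain the hard instances of~\cite{KRika}, yet they admit $(1+\varepsilon)$-approximate flow sparsifiers of size $\mathrm{poly}(k/\varepsilon)$~\cite{AGK}, and exact ones of size about $2^k$ when all capacities are equal~\cite{GR}. For arbitrary capacities, Das, Kumar and Vaz~\cite{DKV} obtained exact cut sparsifiers of size $2^{k^2}$ and contraction-based exact flow sparsifiers of size $3^{k^3}$. Chen and Tan~\cite{CT} showed that contraction-based exact cut sparsifiers have worst-case size between $\Omega(2^k)$ and $2^{O(k^2\log k)}$. To our knowledge these are the best previous bounds, and it was open whether flows are any harder than cuts on this class.

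\paragraph{Our Results.}
We prove the following for exact sparsifiers of quasi-bipartite networks. Logarithms are to base $2$.
\begin{enumerate}
\item There is always a flow sparsifier of size $O(\sqrt k\cdot k!/(\ln 2)^k)$ (Theorem~\ref{thm:flow-up}), and some networks require $(k/\log k)^k\,2^{-O(k)}$ vertices (Theorem~\ref{thm:flow-low}). Both bounds are $2^{(1+o(1))k\log k}$.
\item The worst-case number of edges of a flow sparsifier is $k!/(\ln 2)^k$ up to a factor polynomial in $k$ (Theorems~\ref{thm:flow-up} and~\ref{thm:edge-low}).
\item There is always a cut sparsifier of size $2^{k-1}+k-1$ (Theorem~\ref{thm:cut-up}), and some networks require $(1-o(1))2^{k-1}/k$ vertices (Theorem~\ref{thm:cut-low}).
\item Contractions alone give cut sparsifiers of size $2^{k^2}$ and flow sparsifiers of size $3^{k^2}$, and cannot do better than $2^{(1-o(1))k^2}$ for either (Theorems~\ref{thm:cut-up}, \ref{thm:flow-up} and~\ref{thm:contr-low}).
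\end{enumerate}
The lower bounds in the first three items place no restriction on the sparsifier, which need not be quasi-bipartite. Thus flows are strictly harder than cuts on this class. We also improve the bounds of~\cite{DKV} for small vertex cover and vertex integrity (Corollary~\ref{cor:vc}).

Some lower-order gaps remain. Our vertex bounds differ by a factor $(\log k)^{O(k)}$ for flows and by a factor of about $k$ for cuts. For contraction-based flow sparsifiers we do not determine the constant in the exponent.

The proofs of the three lemmas marked (*) use standard methods and are given in the appendix.

\paragraph{Techniques.}
As in~\cite{DKV}, we view the network as a union of stars and use Carath\'eodory's theorem. There the theorem is applied to each star, in the $k$-dimensional space of capacities. We apply it once to the whole network, in a space where the behavior of a star is a single vector. For cuts this is immediate. For flows the natural vector is the support function of the demand polytope of the star, and we must show that these functions span a space of small dimension. This follows from the classical theory of broken circuits of hyperplane arrangements~\cite{OT,BV}. The same dimension count, combined with the rank method of~\cite{KRika,KhanR}, gives the lower bound on edges.

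The main work is in the lower bounds on vertices. A sparsifier with $N$ vertices has about $N^2$ free capacities, so counting parameters cannot give the right exponent. We instead put the stars at widely separated scales and show that each scale must appear in a set of fewer than $N$ edges. For cuts, this set is a maximum spanning forest, and the proof is an uncrossing argument.

For flows, the set consists of the edges at one terminal $s$, the \emph{probe}. In a union of stars, maximum flows within disjoint groups of terminals can all be routed at once, so the same holds in any sparsifier. Each of these flow problems has an integral dual solution, by a theorem of Karzanov~\cite{Karzanov}, and the dual solutions assign a label to every path that leaves $s$. We prove that the distribution of labels is the same in the sparsifier as in the input. If the stars form a suitable code, this forces the weight of each star to be a sum of capacities of edges at $s$.

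\section{Preliminaries}

A network $G=(V,E,u)$ is an undirected graph with positive capacities $u$ and a set $K\subseteq V$ of $k\ge2$ terminals. The other vertices are \emph{Steiner} vertices. We write $u(X)$ for the capacity of the edges leaving $X$, $u(X,Y)$ for the capacity between disjoint sets $X$ and $Y$, and $\deg_G(t)=u(\{t\})$.

In a quasi-bipartite network, each Steiner vertex $v$ is the center of a \emph{star} with capacity vector $c_v\in\Rb_{\ge0}^K$, where a zero entry means that the edge is absent. We write $c(A)=\sum_{t\in A}c(t)$. A sparsifier is \emph{contraction-based} if it arises from $G$ by identifying groups of vertices, each group containing at most one terminal, and adding up parallel edges.

\paragraph{Cut sparsifiers.}
For $A\subseteq K$, let $\kappa_G(A)=\min\{u(X):X\cap K=A\}$. A network $H$ with the same terminals is a \emph{cut sparsifier} of $G$ if $\kappa_H=\kappa_G$. All sparsifiers in this paper are exact.

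\paragraph{Flow sparsifiers.}
A flow assigns nonnegative amounts to paths between distinct terminals, within the capacities. The paths with positive amount are its \emph{flow paths}. It routes the demand $d\in\Rb_{\ge0}^{\binom K2}$ given by the total amount between each pair. Let $\Dc(G)$ be the set of demands that can be routed. We call $H$ a \emph{flow sparsifier} of $G$ if $\Dc(H)=\Dc(G)$. By the max-flow min-cut theorem, it is then also a cut sparsifier.

For a semimetric $\ell$ on $K$, linear programming duality gives
\begin{equation}\label{eq:dual}
F_G(\ell):=\max_{d\in\Dc(G)}\ell\cdot d=\min_{\delta}\sum_{e\in E}u(e)\,\delta(e),
\end{equation}
where $\delta$ ranges over the semimetrics on $V$ that extend $\ell$. A flow and an extension $\delta$ are both optimal if and only if every edge of positive length is saturated and every flow path is \emph{geodesic}, meaning that its length equals the distance between its ends.

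\subsection{Basic Tools}

A star with capacity vector $c$ routes exactly the demands in
\[
P_c=\Bigl\{d\ge0:\ \sum\nolimits_{j\ne i}d(ij)\le c(i)\ \text{ for all } i\in K\Bigr\}.
\]
Let $h_c(\ell)=\max_{d\in P_c}\ell\cdot d$, for arbitrary $\ell\in\Rb^{\binom K2}$. Note that $h_{\alpha c}=\alpha h_c$ for $\alpha\geq 0$.

\begin{lemma}\label{lem:support}
Let $G$ and $H$ be quasi-bipartite networks with the same capacitated edges inside $K$. If the sum of $h_c$ over the stars of $G$ equals the sum over the stars of $H$, then $\Dc(G)=\Dc(H)$.
\end{lemma}
\begin{proof}
The Minkowski sum of the polytopes $P_c$ has support function $\sum h_c$, so it is the same in both networks. Hence the same demands can be routed on paths with no inner terminal. The splicing lemma~\cite[Lemma~5.1]{AGK} states that if every demand routable on such paths in one network is routable in a second network, then so is every demand routable in the first. Apply it in both directions.
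\end{proof}

Call a network \emph{reduced} if, for every terminal $t$, the set $\{t\}$ is the only minimum cut $X$ with $X\cap K=\{t\}$.

\begin{lemma}[*]\label{lem:reduced}
Every network $H$ has a reduced flow sparsifier with at most $|V(H)|$ vertices.
\end{lemma}

Next, fix a nonempty set $T\subset K$ and a terminal $r\notin T$, and let $U=T\cup\{r\}\neq K$. Let $\Lambda$ be the complete bipartite graph with sides $\{\sT,\sR\}$ and $K\setminus U$, and unit edge lengths. A \emph{placement} of $H$ is a map $p:V(H)\to V(\Lambda)$ that sends $T$ to $\sT$, sends $r$ to $\sR$, and fixes all other terminals. Distances in $\Lambda$ induce a semimetric $\ell_{T,r}$ on $K$, and each placement induces an extension of it. The following is due to Karzanov~\cite{Karzanov}.

\begin{lemma}[*]\label{lem:karzanov}
In every network, the minimum in~\eqref{eq:dual} for $\ell_{T,r}$ is attained by a placement.
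\end{lemma}

\section{Sparsifiers for Quasi-Bipartite Graphs}\label{sec:upper}

Define the numbers $b_k$ by
\begin{equation}\label{eq:bk}
\sum_{k\ge0}b_k\frac{z^k}{k!}=(2e^{-z}-1)^{-1/2}.
\end{equation}
The only singularity of smallest modulus is at $z=\ln2$, where $2e^{-z}-1$ has a simple zero. Singularity analysis~\cite[Chapter~VI]{FS} therefore gives
\[
b_k=\Theta\Bigl(\frac{k!}{\sqrt k\,(\ln2)^k}\Bigr).
\]
A \emph{reweighting} of a quasi-bipartite network is obtained by deleting some stars and multiplying the capacity vector of each remaining star by a positive number.

\begin{theorem}\label{thm:cut-up}
Every quasi-bipartite network with $k$ terminals has a cut sparsifier that is a reweighting with at most $2^{k-1}-1$ stars. It also has a contraction-based cut sparsifier of size at most $2^{k^2}$.
\end{theorem}

\begin{theorem}\label{thm:flow-up}
Every quasi-bipartite network with $k$ terminals has a flow sparsifier that is a reweighting with at most $k\,b_k$ stars, and hence with at most $k^2b_k+\binom k2$ edges. It also has a contraction-based flow sparsifier of size at most $3^{k^2}$.
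\end{theorem}

We use the standard fact that $m$ hyperplanes through the origin divide $\Rb^k$ into at most $2\sum_{i<k}\binom{m-1}{i}\le 2m^{k-1}$ regions.

\subsection{Cut Sparsifiers}

\begin{proof}[Proof of Theorem~\ref{thm:cut-up}]
A star $c$ contributes $\min\{c(A),c(K\setminus A)\}$ to $\kappa_G(A)$, independently of the other stars. These contributions form a vector with one coordinate for each of the $2^{k-1}-1$ nontrivial bipartitions. By Carath\'eodory's theorem for cones, the sum of these vectors is a nonnegative combination of at most $2^{k-1}-1$ of them. The coefficients give the reweighting.

For the second claim, consider the $2^{k-1}$ hyperplanes $c(A)=c(K\setminus A)$. The contribution of a star is linear in $c$ on the closure of each region. Assign each star to a region whose closure contains it, and contract the centers assigned to the same region. This preserves $\kappa_G$ and leaves at most $k+2\cdot2^{(k-1)^2}\le2^{k^2}$ vertices.
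\end{proof}

\subsection{Flow Sparsifiers}

Let $\Ac=\{e_i:i\in K\}\cup\{e_i+e_j:i\ne j\}\subset\Rb^K$. Extend $\ell\in\Rb^{\binom K2}$ to $\Ac$ by $\ell(e_i)=0$ and $\ell(e_i+e_j)=\ell(ij)$. Adding slack variables and taking the dual, we get
\begin{equation}\label{eq:lp}
h_c(\ell)=\max\Bigl\{\sum_{a\in\Ac}\ell(a)y_a:\ \sum_{a\in\Ac}y_aa=c,\ y\ge0\Bigr\}
=\min\{c\cdot x:\ a\cdot x\ge\ell(a)\ \forall a\in\Ac\}.
\end{equation}

Call $c\in\Rb_{>0}^K$ \emph{generic} if it lies on no hyperplane spanned by vectors of $\Ac$. A \emph{chamber} is a connected component of the set of generic vectors. For a basis $B\subseteq\Ac$ of $\Rb^K$, let $\chi_B$ be the indicator function of the cone generated by $B$. It is constant on each chamber $\Omega$, and we write $\chi_B(\Omega)$ for its value. The next lemma is an instance of the theory of broken circuits~\cite{OT,BV}.

\begin{lemma}[*]\label{lem:rank}
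The matrix $(\chi_B(\Omega))$, indexed by bases and chambers, has rank $b_k$.
\end{lemma}

For a basis $B$, let $x_B(\ell)$ be the solution of the equations $a\cdot x=\ell(a)$, $a\in B$. Let $\mathcal B(\ell)$ be the set of bases for which $x_B(\ell)$ is feasible in the minimum of~\eqref{eq:lp}.

\begin{lemma}\label{lem:formula}
There is a dense set of vectors $\ell$ such that, for every chamber $\Omega$ and every $c$ in the closure of $\Omega$,
\[
h_c(\ell)=\sum_{B\in\mathcal B(\ell)}\chi_B(\Omega)\;c\cdot x_B(\ell).
\]
\end{lemma}
\begin{proof}
Every linear dependence in $\Ac$ involves a vector $e_i+e_j$. So for $\ell$ outside finitely many hyperplanes, no $x$ satisfies more than $k$ of the equations $a\cdot x=\ell(a)$. Fix such an $\ell$ and let $c\in\Omega$.

The program has an optimal basis, that is, some $B\in\mathcal B(\ell)$ with $\chi_B(c)=1$. For any such $B$, the vector $c$ is interior to the cone of $B$. Hence $x_B(\ell)$ is the unique minimizer in~\eqref{eq:lp}, and $B$ is the set of constraints tight at it. So exactly one basis contributes to the sum, and it contributes $h_c(\ell)$. The formula extends to the closure of $\Omega$ by continuity.
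\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow-up}]
For each star $v$, choose a chamber $\Omega_v$ whose closure contains $c_v$, and define
\[
\Phi_v=\bigl(\chi_B(\Omega_v)\,c_v(i)\bigr)_{B,\;i\in K}.
\]
By Lemma~\ref{lem:rank}, these vectors span a space of dimension at most $kb_k$. Carath\'eodory's theorem gives coefficients $\alpha_v\ge0$, at most $kb_k$ of them nonzero, with $\sum_v\Phi_v=\sum_v\alpha_v\Phi_v$.

For $\ell$ as in Lemma~\ref{lem:formula}, the value $h_{c_v}(\ell)$ is a linear function of $\Phi_v$ whose coefficients depend only on $\ell$. Hence $\sum_vh_{c_v}(\ell)=\sum_vh_{\alpha_vc_v}(\ell)$ on a dense set, and by continuity for all $\ell$. By Lemma~\ref{lem:support}, the reweighting by $\alpha$ is a flow sparsifier.

For the second claim, let $x$ be normal to a hyperplane spanned by $\Ac$. It is determined up to scaling by equations of the form $x_i=0$ and $x_i=-x_j$. The sign vector of $x$ satisfies the same equations, so we may take $x\in\{0,\pm1\}^K$. Consider all $(3^k-1)/2$ hyperplanes with such normals. Each of their regions in the positive orthant lies in a chamber, so by Lemma~\ref{lem:formula} the map $c\mapsto h_c$ is additive on its closure. Assign each star to one such region whose closure contains it, and contract the centers assigned to the same region. By Lemma~\ref{lem:support} the result is a flow sparsifier. It has at most $k+2(3^k/2)^{k-1}\le3^{k^2}$ vertices.
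\end{proof}

\section{Lower Bounds for Quasi-Bipartite Graphs}\label{sec:lower}

We now show that the exponents of Section~\ref{sec:upper} cannot be improved. In the following theorems $k$ is sufficiently large, and the sparsifier is an arbitrary network unless stated otherwise.

\begin{theorem}\label{thm:cut-low}
There is a quasi-bipartite network with $k$ terminals for which every cut sparsifier has at least $(2^{k-1}-k^3)/k$ vertices.
\end{theorem}

\begin{theorem}\label{thm:flow-low}
There is a quasi-bipartite network with $k$ terminals for which every flow sparsifier has at least $(k/\log k)^k\,2^{-O(k)}$ vertices.
\end{theorem}

\begin{theorem}\label{thm:edge-low}
There is a quasi-bipartite network with $k$ terminals for which every flow sparsifier has at least $b_{k-3}$ edges.
\end{theorem}

\begin{theorem}\label{thm:contr-low}
There is a quasi-bipartite network with $k$ terminals for which every contraction-based cut or flow sparsifier has at least $2^{(1-o(1))k^2}$ vertices.
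\end{theorem}

\subsection{Cut Sparsifiers}

Let $K=[k-1]\cup\{z\}$. Group the subsets of $[k-1]$ with at least four elements by the sum of their elements modulo $k$, as in the Varshamov--Tenengolts code. Let $S_1,\dots,S_N$ be the largest group, in order of nondecreasing size. Then $N\ge(2^{k-1}-k^3)/k$. Adding an element or exchanging one element for another changes the sum modulo $k$, so
\begin{equation}\label{eq:code}
|S_j\setminus S_i|\ge2\qquad\text{whenever } j>i .
\end{equation}

Let $\rho=16^k$ and $\lambda_j=\rho^j$. The network $G$ has one star for each $j$, with capacity $\lambda_j$ to each terminal of $S_j$ and capacity $(|S_j|-4)\lambda_j$ to $z$. Write $\kappa=\kappa_G$. For $A\subseteq[k-1]$, star $j$ contributes $\lambda_j\min\{a,\,2|S_j|-4-a\}$ to $\kappa(A)$, where $a=|A\cap S_j|$. Therefore
\begin{equation}\label{eq:gain}
g(A):=\sum_{t\in A}\kappa(\{t\})-\kappa(A)=\sum_j2\lambda_j\max\{0,\,2-|S_j\setminus A|\}.
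\end{equation}

\begin{lemma}\label{lem:core}
Let $H$ be a cut sparsifier of $G$, with capacities $u$. For every $i$ there is a set $C\subseteq V(H)$ with $\lambda_i\le u(C)\le2k\lambda_i$.
\end{lemma}
\begin{proof}
Put $S=S_i$, $n=|S|$, $\lambda=\lambda_i$ and $\eta=4\sum_{j<i}\lambda_j\le8\lambda/\rho$. By~\eqref{eq:code}, stars with $j>i$ contribute nothing to $g(A)$ for $A\subseteq S$. Hence for distinct $t,t'\in S$, the values $g(S)$, $g(S-t)$ and $g(S-t-t')$ exceed $4\lambda$, $2\lambda$ and $0$, respectively, by amounts in $[0,\eta]$.

For $t\in S$, let $X_t$ be a minimum cut of $H$ with $X_t\cap K=S-t$, and let $C=\bigcap_{t\in S}X_t$. Intersect the sets one at a time and use submodularity. At each step the union of the two sets involved meets $K$ in $S$, so
\[
u(C)\le\sum_{t\in S}\kappa(S-t)-(n-1)\kappa(S)=(n-1)g(S)-\sum_{t\in S}g(S-t)\le2n\lambda .
\]

For the lower bound, take distinct $t,t'\in S$. We have
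\[
u(X_t)+u(X_{t'})=u(X_t\cup X_{t'})+u(X_t\cap X_{t'})+2u(X_t\setminus X_{t'},\,X_{t'}\setminus X_t),
\]
while the estimates on $g$ give $\kappa(S-t)+\kappa(S-t')\le\kappa(S)+\kappa(S-t-t')+2\eta$. It follows that
\[
u(X_t\cup X_{t'})\le\kappa(S)+2\eta\qquad\text{and}\qquad u(X_t\setminus X_{t'},\,X_{t'}\setminus X_t)\le\eta .
\]
Let $Y$ be the intersection of the $\binom n2$ sets $X_t\cup X_{t'}$. All of them meet $K$ in $S$, so submodularity gives $u(Y)\le\kappa(S)+n^2\eta$.

The set $Y$ is the disjoint union of $C$ and the sets $Z_t=\bigl(\bigcap_{t'\ne t}X_{t'}\bigr)\setminus X_t$. We have $Z_t\cap K=\{t\}$ and $u(Z_t,Z_{t'})\le\eta$. An edge leaving $Z_t$ either leaves $Y$, or ends in $C$, or ends in another $Z_{t'}$. Thus
\[
\sum_{t\in S}\kappa(\{t\})\le\sum_{t\in S}u(Z_t)\le u(Y)+u(C)+n^2\eta .
\]
Hence $u(C)\ge g(S)-2n^2\eta\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut-low}]
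Let $H$ be a cut sparsifier of $G$. We may assume $|V(H)|\le2^k$. A maximum spanning forest of $H$ contains an edge of largest capacity from every nonempty cut. By Lemma~\ref{lem:core}, for each $i$ it contains an edge with capacity in $[4^{-k}\lambda_i,\,2k\lambda_i]$. These $N$ intervals are disjoint, so $|V(H)|>N$.
\end{proof}

\subsection{Flow Sparsifiers}

This subsection proves Theorem~\ref{thm:flow-low}.

\paragraph{The network.}
Let $L=\lceil\log k\rceil$, $n=\lfloor(k-3)/(L+1)\rfloor$ and $m=nL$. The terminals are a set $M$ of size $m$, \emph{references} $r_1,\dots,r_n$, a \emph{probe} $s$, and two \emph{absorbers} $a_1,a_2$. Any remaining terminals are isolated.

A \emph{coloring} is a map $\pi:M\to[n]$ that takes each value $L$ times. Color $j$ of $\pi$ \emph{rejects} a coloring $\pi'$ if $\pi'(t)>j$ for some $t\in\pi^{-1}(j)$.

\begin{lemma}\label{lem:family}
There is a family $\Fc$ of at least $(k/\log k)^k2^{-O(k)}$ colorings such that, for all distinct $\pi,\pi'\in\Fc$, at least two colors of $\pi$ reject $\pi'$.
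\end{lemma}
\begin{proof}
Fix $\pi$. If at most one of its colors rejects $\pi'$, then $\pi'\le\pi$ outside some class $\pi^{-1}(j)$. Such a $\pi'$ is determined by $j$, its values on that class, and the nonnegative integers $\pi(t)-\pi'(t)$ outside the class. These integers sum to at most $nL=m$, because $\sum_t\pi(t)=\sum_t\pi'(t)$. So there are at most $\Delta=n^{L+1}4^m=2^{O(k)}$ such $\pi'$.

A digraph of out-degree at most $\Delta$ has an independent set containing a $1/(2\Delta+1)$ fraction of its vertices. The number of colorings is $m!/(L!)^n\ge(n/e)^m$. The claim follows from $n=\Theta(k/\log k)$ and $m=k-O(k/\log k)$.
\end{proof}

For $\pi\in\Fc$, define a capacity vector by
\[
c_\pi(t)=(L+1)^{\pi(t)}\quad(t\in M),\qquad c_\pi(r_j)=L(L+1)^j+1,\qquad c_\pi(s)=1,
\]
and let $c_\pi(a_1)=c_\pi(a_2)$ be the sum of these entries. Give the $i$-th coloring $\pi$ of $\Fc$ the weight $\lambda_\pi=|\Fc|^i$. The network $G$ consists of the stars $\lambda_\pi c_\pi$.

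Let $H$ be a flow sparsifier of $G$, with capacities $u$. By Lemma~\ref{lem:reduced} we may assume that $H$ is reduced. Fix $\pi\in\Fc$. Our goal is to write $\lambda_\pi$ as a sum of capacities of edges of $H$ at $s$.

\paragraph{Good flows.}
Let $T_j=\pi^{-1}(j)$, and call $U_j=T_j\cup\{r_j\}$ the $j$-th \emph{block}, with \emph{sides} $T_j$ and $\{r_j\}$. For $\pi'\in\Fc$, the difference $c_{\pi'}(T_j)-c_{\pi'}(r_j)$ is at least $1$ if color $j$ of $\pi$ rejects $\pi'$, and at most $-1$ otherwise. The \emph{profile} of $\pi'$ is the vector in $\{\sT,\sR\}^n$ that records its heavier side in each block. Let $\mu_G(\sigma)$ be the total weight $\lambda_{\pi'}$ of the stars with profile $\sigma$. By Lemma~\ref{lem:family},
\begin{equation}\label{eq:isolated}
\mu_G(\sR^n)=\lambda_\pi,\qquad \mu_G(\sigma)=0\ \text{ if $\sigma$ has exactly one entry $\sT$.}
\end{equation}

Call a demand $d\in\Dc(G)$ \emph{good} if the total demand at every terminal $t$ is $\deg_G(t)$ and, for every $j$, the total demand between $T_j$ and $r_j$ is
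\[
d(T_j,r_j)=\sum_{\pi'\in\Fc}\lambda_{\pi'}\min\{c_{\pi'}(T_j),c_{\pi'}(r_j)\}.
\]

\begin{lemma}\label{lem:good}
Let each star choose a block. There is a flow in $G$ that routes a good demand and in which every star sends all of its capacity at $s$ to its heavier side in the chosen block.
\end{lemma}
\begin{proof}
In each star, first send as much as possible between the two sides of each block. The heavier side of the chosen block still has at least as much free capacity as $s$, so send all of the capacity of $s$ there. Split the free capacity of every other non-absorber equally between $a_1$ and $a_2$. Finally, saturate the absorbers by flow between them.
\end{proof}

In particular $\kappa_G(\{t\})=\deg_G(t)$ for each terminal. Since $H$ is reduced, $\deg_H(t)=\deg_G(t)$. A \emph{good flow} is a flow in $H$ that routes a good demand. It saturates all edges at a terminal $t$ by paths ending at $t$, so no flow path has an inner terminal. We call a path with an end at $t$ a \emph{$t$-path}, and a path between $T_j$ and $r_j$ a \emph{block-$j$ path}.

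Let $\ell_j=\ell_{T_j,r_j}$. A good demand $d$ has value
\[
\ell_j\cdot d=\sum_{t\notin U_j}\deg_G(t)+2d(T_j,r_j).
\]
This is also the cost of the placement of $G$ that puts every center at its heavier side in block $j$. So good demands attain $F_G(\ell_j)=F_H(\ell_j)$, for all $j$ at once.

By Lemma~\ref{lem:karzanov}, $H$ has an optimal placement for $\ell_j$. Among these choose $p_j$ so that the set
\[
Z_j=p_j^{-1}(s)\setminus\{s\}
\]
has as few vertices as possible. Every good flow satisfies complementary slackness with every $p_j$. The graph $\Lambda$ has diameter $2$, and inspecting its geodesics gives the following facts, where $t,t'$ are distinct terminals outside $U_j$.
\begin{enumerate}
\item[(F1)] An edge whose ends have different values of $p_j$ is saturated.
\item[(F2)] A flow path that meets $p_j^{-1}(t)$ is a $t$-path or a block-$j$ path. On a $t$-path read from $t$, the vertices of $p_j^{-1}(t)$ form an initial segment.
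\item[(F3)] A flow path that meets both $p_j^{-1}(\sT)$ and $p_j^{-1}(\sR)$ is a block-$j$ path. Along a block-$j$ path, $p_j$ is first $\sT$, then possibly equal to one terminal, and then $\sR$.
\item[(F4)] A flow path that meets both $p_j^{-1}(t)$ and $p_j^{-1}(t')$ has ends $t$ and $t'$.
\end{enumerate}

\paragraph{Profiles in the sparsifier.}
We would like to assign to a neighbor $v$ of $s$ the profile $(p_j(v))_j$. This fails if $v$ lies in some $Z_j$. The next lemma shows that it can fail in at most one coordinate.

\begin{lemma}\label{lem:clean}
For every $j$:
\begin{enumerate}
\item[(a)] no edge joins $p_j^{-1}(s)$ to $p_j^{-1}(t)$ for a terminal $t\notin U_j\cup\{s\}$;
\item[(b)] $p_i(v)\in\{\sT,\sR\}$ for all $v\in Z_j$ and $i\ne j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every terminal $t\ne s$ there is a good flow with no path between $s$ and $t$: in Lemma~\ref{lem:good}, let all stars choose a block that avoids $t$. With (F1) and (F4), this proves (a).

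For (b), suppose that $W=Z_j\cap p_i^{-1}(t)$ is nonempty for some $i\neq j$ and some terminal $t\notin U_i$. The set $W$ contains no terminal.

First let $t=s$, and take any good flow. No path is both a block-$i$ path and a block-$j$ path. By (F2), every flow path meeting $W\cup\{s\}=p_i^{-1}(s)\cap p_j^{-1}(s)$ is therefore an $s$-path, and it leaves this set exactly once. By (F1), all edges leaving the set are saturated. Hence $u(W\cup\{s\})=\deg_H(s)$, which is impossible because $H$ is reduced.

Now let $t\ne s$, and take a good flow with no path between $s$ and $t$. Applying (F2) to $p_j$ and to $p_i$ shows that every flow path meeting $W$ is a block-$j$ path with an end at $t$. Read such a path from $t$. By (F2) for $p_i$, its vertices in $W$ form an initial segment of its part in $Z_j$.

Change $p_j$ on $W$ to the value $p_j(t)$ if $t\in U_j$. If $t\notin U_j$, then no flow path meets $W$, and we change the value to $\sT$. In both cases all flow paths remain geodesic. An edge that newly has positive length joins $W$ to $p_j^{-1}(s)\setminus W$. Its ends have different values of $p_i$, so it is saturated. The new placement is thus optimal and has a smaller set $Z_j$, a contradiction.
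\end{proof}

Define the \emph{profile} of an $s$-path as follows: its $j$-th entry is the first value other than $s$ that $p_j$ takes along the path, read from $s$. By Lemma~\ref{lem:clean}(a), profiles lie in $\{\sT,\sR\}^n$. By (F3), in a good flow an $s$-path ending in $T_j$ has $j$-th entry $\sT$, and one ending at $r_j$ has $j$-th entry $\sR$.

Partition the edges at $s$ into \emph{groups}. For each $j$ and each connected component $Z$ of $H[Z_j]$, the edges from $s$ to $Z$ form one group. Every other edge at $s$ is a group by itself. This is a partition because the sets $Z_j$ are disjoint, by Lemma~\ref{lem:clean}(b).

\begin{lemma}\label{lem:groups}
The $s$-paths that start in a given group have at most two possible profiles, which differ in one entry. The amount of flow that starts in the group and has a given profile is the same in all good flows.
\end{lemma}
\begin{proof}
If $v$ lies in no $Z_j$, the edge $sv$ carries $u(sv)$ units, all with profile $(p_j(v))_j$.

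Let $Z$ be a component of $H[Z_j]$ and let $i\ne j$. On $Z$, the map $p_i$ takes values in $\{\sT,\sR\}$. If it were not constant, then by (F1) and (F3) some edge inside $Z$ would carry a block-$i$ path, contradicting (F2) for $p_j$. So the profiles of the $s$-paths starting into $Z$ can differ only in entry $j$.

In a good flow, let $x_\sT$ and $x_\sR$ be the amounts on these paths with the two values of that entry. Then $x_\sT+x_\sR=u(\{s\},Z)$. The edges from $Z$ to $p_j^{-1}(\sT)$ and those from $Z$ to $p_j^{-1}(\sR)$ are saturated. By (F2), only two kinds of flow paths meet $Z$. A block-$j$ path uses exactly one edge of each of these two sets, by (F3). An $s$-path starts into $Z$ and uses exactly one edge of their union, which determines its $j$-th entry. Therefore
\[
x_\sT-x_\sR=u\bigl(Z,p_j^{-1}(\sT)\bigr)-u\bigl(Z,p_j^{-1}(\sR)\bigr).
\]
The two equations determine $x_\sT$ and $x_\sR$.
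\end{proof}

Let $\mu_H(\sigma)$ be the amount of flow on $s$-paths with profile $\sigma$. By Lemma~\ref{lem:groups}, it does not depend on the good flow. We may therefore bound each $\mu_H(\sigma)$ using a different flow.

\begin{lemma}\label{lem:measure}
We have $\mu_H=\mu_G$.
\end{lemma}
\begin{proof}
Fix $\sigma$. In Lemma~\ref{lem:good}, let each star whose profile is not $\sigma$ choose a block where its profile differs from $\sigma$. The other stars choose arbitrarily. Route the resulting demand in $H$. At least $\deg_G(s)-\mu_G(\sigma)$ units go from $s$ to a side of some block $j$ that is opposite to $\sigma_j$, and these paths do not have profile $\sigma$. Thus $\mu_H(\sigma)\le\mu_G(\sigma)$. Both $\mu_H$ and $\mu_G$ have total mass $\deg_G(s)$, so equality holds for every $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow-low}]
By Lemma~\ref{lem:measure} and~\eqref{eq:isolated}, exactly $\lambda_\pi$ units have profile $\sR^n$, and no flow has a profile that differs from $\sR^n$ in one entry. By Lemma~\ref{lem:groups}, each group contributes either all or none of its capacity to $\sR^n$. So $\lambda_\pi$ is the total capacity of a set of edges at $s$. This holds for every $\pi\in\Fc$.

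Suppose that $s$ has fewer than $|\Fc|$ neighbors. Then for each $\pi$, some edge at $s$ has capacity in $(\lambda_\pi/|\Fc|,\,\lambda_\pi]$. These $|\Fc|$ intervals are disjoint, a contradiction. Hence $|V(H)|>|\Fc|$, and Lemma~\ref{lem:family} gives the bound.
\end{proof}

\subsection{Number of Edges}

\begin{proof}[Proof of Theorem~\ref{thm:edge-low}]
Let $K=M\cup\{s,a_1,a_2\}$ with $|M|=k-3$, and let $b=b_{k-3}$. Apply Lemma~\ref{lem:rank} in $\Rb^M$. It gives generic vectors $c_1,\dots,c_b$ and bases $B_1,\dots,B_b$ such that the matrix $(\chi_{B_i}(c_j))$ is invertible. Extend each $c_j$ to a vector $\hat c_j$ on $K$, with a small capacity $\eta>0$ at $s$ and capacity $c_j(M)+\eta$ at each absorber. For $\lambda\in\Rb_{>0}^b$, let $G_\lambda$ consist of the stars $\lambda_j\hat c_j$.

Let $\ell$ be any real vector on the pairs of $M\cup\{s\}$, extended by zero to all pairs. For a large constant $D$, the vector $\hat\ell=\ell+2D$ is a metric on $K$. Splitting a flow path at an inner terminal does not lower its value under a metric, so each star can be optimized separately. The absorbers can take up all unused capacity. Hence
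\begin{equation}\label{eq:Flambda}
F_{G_\lambda}(\hat\ell)=\sum_j\lambda_j\bigl(D\,\hat c_j(K)+h_{(c_j,\eta)}(\ell)\bigr).
\end{equation}

We now recover $\chi_B$ from three such values. Fix $B\in\{B_1,\dots,B_b\}$. Let $y_i=0$ if $e_i\in B$ and $y_i=1$ otherwise. Let $\ell(ii')=y_i+y_{i'}$ if $e_i+e_{i'}\in B$, and $\ell(ii')=-1$ for the other pairs in $M$. Then $y$ is a vertex of
\[
Q=\{x\in\Rb_{\ge0}^M:\ x_i+x_{i'}\ge\ell(ii')\text{ for all }i\ne i'\},
\]
and the constraints tight at $y$ are those of $B$. Being generic, $c_j$ has a unique minimizer $x^j$ over $Q$, and $x^j=y$ if and only if $\chi_B(c_j)=1$. Put $\gamma_j=\max_i(y_i-x^j_i)$. As $c_j$ is positive, $\gamma_j=0$ if $x^j=y$, and $\gamma_j>0$ otherwise.

Let $\ell^\theta$ extend $\ell$ by $\ell^\theta(si)=y_i+\theta$. By~\eqref{eq:lp},
\[
h_{(c_j,\eta)}(\ell^\theta)=\min_{x\in Q}\Bigl(c_j\cdot x+\eta\max\bigl\{0,\ \theta+\max_i(y_i-x_i)\bigr\}\Bigr).
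\]
On the polyhedron $Q$, the quantity $c_j\cdot(x-x^j)$ is at least a positive multiple of $\|x-x^j\|_\infty$, while the second term is $\eta$-Lipschitz. So we can fix $\eta$ small enough that the minimum equals $c_j\cdot x^j+\eta\max\{0,\theta+\gamma_j\}$, for all $j$, all $\theta$ and all $b$ bases. For small $\theta>0$, the second difference at $-\theta,0,\theta$ is then $\eta\theta\chi_B(c_j)$.

We have found $3b$ metrics, with a common $D$, on which the values~\eqref{eq:Flambda} form an injective linear function of $\lambda$. The image contains a relatively open subset of a $b$-dimensional subspace of $\Rb^{3b}$.

We finish with the rank argument of~\cite{KRika,KhanR}. For a fixed graph $H$, the $3b$ values $F_H(\hat\ell)$ are a piecewise linear function of its capacities with finitely many pieces, by~\eqref{eq:dual}. Up to isomorphism and isolated Steiner vertices, there are finitely many graphs with fewer than $b$ edges. Their values therefore lie in finitely many subspaces of dimension less than $b$. Some $G_\lambda$ avoids all of them.
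\end{proof}

\subsection{Contraction-Based Sparsifiers}

\begin{proof}[Proof of Theorem~\ref{thm:contr-low}]
The regions of the hyperplanes $c(A)=c(K\setminus A)$, $A\subseteq K$, correspond to the threshold functions of $k-1$ Boolean variables. Zuev~\cite{Zuev} proved that there are $2^{(1-o(1))k^2}$ such functions. The arrangement is invariant under sign changes of coordinates, so at least a $2^{-k}$ fraction of the regions meet the open positive orthant. Let $G$ have one star with a positive capacity vector from each of these regions.

Every terminal bipartition has a unique minimum cut in $G$, which puts each center on its heavier side. Any two centers are separated by one of these cuts. As in~\cite{KhanR}, identifying them would increase the corresponding value of $\kappa$. So a contraction-based cut sparsifier keeps all centers distinct, and the same holds for a flow sparsifier.
\end{proof}

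\section{Sparsifiers for Small Vertex Cover and Integrity}

Das, Kumar and Vaz~\cite{DKV} also consider networks with a vertex cover of size $q$, for which they obtain sizes $k+2^{q^2}$ for cuts and $k+3^{q^3}$ for flows. A network has \emph{vertex integrity} at most $q$ if there is a set $X$ with $|X|+|C|\le q$ for every component $C$ of $G-X$. For these networks they obtain cut sparsifiers of size $kq+4^{q^3}$. Their reduction, combined with Section~\ref{sec:upper}, gives smaller sparsifiers.

\begin{corollary}\label{cor:vc}
Let $G$ be a network with $k$ terminals and let $q\ge2$. If $G$ has a vertex cover of size $q$, then it has a cut sparsifier of size at most $k+q+2^{q-1}$ and a flow sparsifier of size at most $k+q+qb_q$. If $G$ has vertex integrity at most $q$, then it has a cut sparsifier of size at most $kq+2^q$.
\end{corollary}
\begin{proof}
Let $X$ be the vertex cover and treat $K\cup X$ as the terminal set. The network is then quasi-bipartite, and all capacity vectors are supported on $X$. The proofs of Theorems~\ref{thm:cut-up} and~\ref{thm:flow-up} thus apply in $\Rb^X$. A sparsifier for $K\cup X$ is also one for $K$.

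For vertex integrity, keep $X$ and the components of $G-X$ that contain terminals. These have at most $kq$ vertices in total. The optimal contribution of any other component to a cut depends only on the bipartition of $X$, so it is a vector with fewer than $2^{|X|}$ coordinates. By Carath\'eodory's theorem, it suffices to keep $2^{|X|}$ of these components, each rescaled together with its edges to $X$. They have at most $2^{|X|}(q-|X|)\le2^q$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK} A. Andoni, A. Gupta, and R. Krauthgamer. Towards $(1+\varepsilon)$-approximate flow sparsifiers. In \emph{SODA}, pages 279--293, 2014.

\bibitem{Ath} C. A. Athanasiadis. Characteristic polynomials of subspace arrangements and finite fields. \emph{Adv. Math.}, 122:193--233, 1996.

\bibitem{BV} M. Brion and M. Vergne. Arrangement of hyperplanes I: Rational functions and Jeffrey--Kirwan residue. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 32:715--741, 1999.

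\bibitem{CT} Y. Chen and Z. Tan. Cut-preserving vertex sparsifiers for planar and quasi-bipartite graphs. arXiv:2407.10852, 2024.

\bibitem{CTY} Y. Chen, Z. Tan, and M. Yang. Lower bounds on flow sparsifiers with Steiner nodes. In \emph{STOC}, 2026. arXiv:2602.12645.

\bibitem{DKV} S. Das, N. Kumar, and D. Vaz. Nearly-tight bounds for flow sparsifiers in quasi-bipartite graphs. In \emph{MFCS}, 2024. arXiv:2407.09433.

\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GR} G. Goranci and H. R\"acke. Vertex sparsification in trees. In \emph{WAOA}, pages 103--115, 2016.

\bibitem{HKNR} T. Hagerup, J. Katajainen, N. Nishimura, and P. Ragde. Characterizing multiterminal flow networks and computing flows in networks of small treewidth. \emph{J. Comput. Syst. Sci.}, 57(3):366--375, 1998.

\bibitem{KPZ} N. Karpov, M. Pilipczuk, and A. Zych-Pawlewicz. An exponential lower bound for cut sparsifiers in planar graphs. \emph{Algorithmica}, 81, 2019. arXiv:1706.06086.

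\bibitem{Karzanov} A. V. Karzanov. Minimum 0-extensions of graph metrics. \emph{European J. Combin.}, 19:71--101, 1998.

\bibitem{KhanR} A. Khan and P. Raghavendra. On mimicking networks representing minimum terminal cuts. \emph{Inf. Process. Lett.}, 114(7):365--371, 2014.

\bibitem{KM} R. Krauthgamer and R. Mosenzon. Exact flow sparsification requires unbounded size. In \emph{SODA}, pages 2354--2367, 2023.

\bibitem{KRika} R. Krauthgamer and I. Rika. Mimicking networks and succinct representations of terminal cuts. In \emph{SODA}, pages 1789--1799, 2013.

\bibitem{LM} F. T. Leighton and A. Moitra. Extensions and limits to vertex sparsification. In \emph{STOC}, pages 47--56, 2010.

\bibitem{Moitra} A. Moitra. Approximation algorithms for multicommodity-type problems with guarantees independent of the graph size. In \emph{FOCS}, pages 3--12, 2009.

\bibitem{OT} P. Orlik and H. Terao. \emph{Arrangements of Hyperplanes}. Springer, 1992.

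\bibitem{Zuev} Yu. A. Zuev. Asymptotics of the logarithm of the number of threshold functions of the algebra of logic. \emph{Soviet Math. Dokl.}, 39:512--513, 1989.

\end{thebibliography}

\appendix
\section{Remaining Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:reduced}]
Suppose that $X\ne\{t\}$ is a minimum cut with $X\cap K=\{t\}$. Contract $X$ into $t$. Every demand routable before the contraction is routable after it.

For the converse, a maximum flow from $t$ to the other terminals saturates the edges leaving $X$. Its part inside $X$ delivers $u(e)$ units from $t$ to each such edge $e$. Given a flow in the contracted network, use the appropriate fraction of these paths to connect each use of $e$ to $t$. This routes the same demand in $H$.

So the contraction preserves $\Dc(H)$. It decreases the number of vertices, and we repeat it until the network is reduced.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:karzanov}]
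Let $\delta$ be an optimal extension of $\ell_{T,r}$, and fix $t_0\in T$. Define the $1$-Lipschitz functions
\[
\xi(v)=\min\{2,\delta(v,t_0)\},\qquad \tau(v)=\max\Bigl\{0,\ \max_{t\in K\setminus U}\bigl(1-\delta(v,t)\bigr)\Bigr\}.
\]
Terminals outside $U$ are at distance $2$ from each other and at distance $1$ from $t_0$. So if $\tau(v)>0$, the inner maximum is attained by a unique terminal $t(v)$. Moreover, the interval $I_v=(\xi(v)-\tau(v),\,\xi(v)+\tau(v))$ lies in $[0,2]$.

Choose $\theta$ uniformly in $(0,2)$. Set $p(v)=\sT$ if $\theta>\xi(v)+\tau(v)$, set $p(v)=\sR$ if $\theta<\xi(v)-\tau(v)$, and set $p(v)=t(v)$ if $\theta\in I_v$. Almost surely this is a placement.

Consider two vertices $v,w$. Suppose that $I_v$ and $I_w$ intersect and $t(v)\ne t(w)$. Then the distance between $p(v)$ and $p(w)$ is the number of these two intervals that contain $\theta$. Its expectation is $\tau(v)+\tau(w)$, which is at most $\delta(v,w)$ because $\delta(t(v),t(w))=2$. In all other cases the expected distance is
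\[
\tfrac12\bigl|(\xi+\tau)(v)-(\xi+\tau)(w)\bigr|+\tfrac12\bigl|(\xi-\tau)(v)-(\xi-\tau)(w)\bigr|
=\max\{|\xi(v)-\xi(w)|,\,|\tau(v)-\tau(w)|\},
\]
which is also at most $\delta(v,w)$. Hence some placement costs no more than $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Order $\Ac$ linearly. A basis $B$ is \emph{unbroken} (it contains no broken circuit) if no $a\notin B$ is the smallest element of the unique circuit in $B+a$. We show that the functions $\chi_B$ of the unbroken bases, restricted to generic vectors, are a basis of the span of all the $\chi_B$.

Suppose that $a\notin B$ is the smallest element of the circuit $C\subseteq B+a$. Split $C$ into $C^+$ and $C^-$ by the signs of its linear dependence. Both parts are nonempty, since all vectors of $\Ac$ are nonnegative and nonzero. For generic $c$, the nonnegative representations of $c$ by $B+a$ form a segment, possibly empty, and each has at most one zero coefficient. One end of a nonempty segment has its zero in $C^+$ and the other in $C^-$. Thus
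\[
\sum_{a'\in C^+}\chi_{B+a-a'}(c)=\sum_{a'\in C^-}\chi_{B+a-a'}(c).
\]
This expresses $\chi_B$ through bases in which an element of $B$ is replaced by the smaller element $a$. By induction, the unbroken bases span.

For $x>0$ we have $\int\chi_B(c)e^{-c\cdot x}\,dc=|\det B|\prod_{a\in B}(a\cdot x)^{-1}$. The rational functions $\prod_{a\in B}(a\cdot x)^{-1}$ of the unbroken bases are linearly independent~\cite{OT,BV}. Hence so are the corresponding $\chi_B$.

It remains to count. By Whitney's broken circuit theorem~\cite{OT}, the number of unbroken bases is $(-1)^k\psi_k(0)$, where $\psi_k$ is the characteristic polynomial of the hyperplanes $a\cdot x=0$, $a\in\Ac$. For large primes $q$, the value $\psi_k(q)$ is the number of points of $\mathbb F_q^k$ on none of these hyperplanes~\cite{Ath}. The coordinates of such a point are nonzero, and they use at most one element from each of the $(q-1)/2$ pairs $\{y,-y\}$. Therefore
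\[
\sum_{k\ge0}\psi_k(q)\frac{z^k}{k!}=\bigl(1+2(e^z-1)\bigr)^{(q-1)/2}.
\]
The coefficients on both sides are polynomials in $q$, so the identity holds for every $q$. Setting $q=0$ and replacing $z$ by $-z$ gives~\eqref{eq:bk}.
\end{proof}

\end{document}
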